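\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esslim}{ess\,lim}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ve}{\bs v}
\newcommand{\ue}{\bs u}
\newcommand{\we}{\bs w}
\newcommand{\ye}{\bs y}
\newcommand{\z}{\bs z}
\newcommand{\n}{\bs n}
\newcommand{\fe}{\bs f}
\newcommand{\fit}{\bs\varphi}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\Hb}{\mathbb H}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Sb}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Wb}{\mathbb W}
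\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\int_{\Omega}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\PD}{\R^{3\times3}_{>0}}
\newcommand{\Sym}{\R^{3\times3}_{\mathrm{sym}}}
\newcommand{\V}[1]{W^{1,#1}_{\n,\Div}}
\newcommand{\vis}[2]{(\!(#1,#2)\!)}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}

\title[The diffusive Oldroyd-B model in three dimensions]{Large data existence and partial regularity for three-dimensional unsteady flows of Oldroyd-B fluids with stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35Q35, 76A10, 35B65}
\keywords{viscoelasticity; Oldroyd-B; stress diffusion; renormalized solution; partial regularity; weak--strong uniqueness}

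\begin{document}

\begin{abstract}
We construct global solutions, for arbitrary data of finite energy, to the three-dimensional Oldroyd-B system with stress diffusion and the standard free energy. The existence theory of Bathory, Bul\'i\v cek and M\'alek requires an additional quadratic term in the free energy, and we remove this requirement. The momentum equation holds in the usual weak sense. The equation for the conformation tensor $\B$ holds in the renormalized sense in the whole time-space cylinder. It also holds in the usual weak sense outside a closed set of parabolic Hausdorff dimension at most one, away from which $\B$ is locally bounded up to the boundary. Neither equation contains a defect measure. The solutions satisfy the energy inequality and the weak--strong uniqueness principle. The diffusive Giesekus and Johnson--Segalman models are included. For the modified free energy, we obtain ordinary weak solutions with the same partial regularity.
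\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is a large-data, long-time existence theory for the diffusive Oldroyd-B model in three dimensions, with no change to its constitutive relations. We treat it as a member of the family of rate-type fluids considered by Bathory, Bul\'i\v cek and M\'alek in \cite{BBM}.

Let $\Omega\subset\R^3$ be a bounded domain with outer unit normal $\n$, let $T>0$, and put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\pp\Omega$. The unknowns are the velocity $\ve$, the pressure $p$ and a tensor $\B$ with values in the set $\PD$ of symmetric positive definite matrices. In $Q$ they should satisfy
\begin{align}
\Div\ve&=0,\label{divv}\\
\pp_t\ve+(\ve\cdot\nn)\ve&=\Div\T+\fe,\qquad \T=-p\I+2\nu\D\ve+2a\mu\Sb(\B),\label{vv}\\
\pp_t\B+(\ve\cdot\nn)\B-\la\Delta\B&=\F(\B,\nn\ve).\label{BB}
\end{align}
Here $\D\ve$ and $\Wb\ve$ are the symmetric and antisymmetric parts of $\nn\ve$, and
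\begin{align*}
\Sb(\A)&:=(1-\gamma)(\A-\I)+\gamma(\A^2-\A),\\
\Pb(\A)&:=\delta_1(\A-\I)+\delta_2(\A^2-\A),\\
\F(\A,\nn\ve)&:=a(\D\ve\,\A+\A\,\D\ve)+\Wb\ve\,\A-\A\,\Wb\ve-\Pb(\A).
\end{align*}
With the subscript $\tau$ denoting the tangential part, the boundary and initial conditions are
\begin{gather}
\ve\cdot\n=0,\qquad(\T\n)_\tau=-\sigma\ve_\tau,\qquad(\n\cdot\nn)\B=\mathbb O\qquad\text{on }\Sigma,\label{bc}\\
\ve(0,\cdot)=\ve_0,\qquad\B(0,\cdot)=\B_0\qquad\text{in }\Omega.\label{ic0}
\end{gather}
The constants satisfy $\nu,\mu,\la,\sigma>0$, $\delta_1,\delta_2\ge0$, $a\in\R$ and $\gamma\in[0,1]$.

Informally, our result reads as follows.

\smallskip
{\it For every $\gamma\in[0,1]$ and all initial data of finite energy, the problem \eqref{divv}--\eqref{ic0} has a global renormalized solution. Outside a closed set of dimension at most one, $\B$ is locally bounded and solves \eqref{BB} in the ordinary weak sense.}
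\smallskip

The main point is that $\gamma=0$ is allowed, even together with $\delta_2=0$. The precise statement is the Theorem in Section~\ref{secmain}. In the rest of this section we explain the role of $\gamma$ and motivate the notion of solution.

\subsection{Background of the model}
The choice $\gamma=0$, $a=1$, $\delta_1>0$, $\delta_2=0$ gives the Oldroyd-B model with stress diffusion. It is the formal macroscopic closure of the kinetic model of Hookean dumbbells with centre-of-mass diffusion, see \cite{BS,DS}. Taking $\delta_1=0$ and $\delta_2>0$ instead gives the diffusive Giesekus model, and $a\in[-1,1]$ gives the Johnson--Segalman models. In all of these the elastic stress is affine in $\B$.

The parameter $\gamma$ was introduced in \cite{BBM}, where weak solutions were constructed for $0<\gamma<1$. A positive $\gamma$ adds a quadratic term to the free energy and to the stress, and the energy then controls $\B$ in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$. This control is lost for the classical models just listed.

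\subsection{Energy balance}
For $\A\in\PD$ let
\begin{align*}
\psi(\A)&:=(1-\gamma)(\tr\A-3-\ln\det\A)+\tfrac\gamma2|\A-\I|^2,\\
e(\A)&:=1+(1-\gamma)\tr\A+\tfrac\gamma2|\A-\I|^2 .
\end{align*}
Then $\mu\psi$ is the Helmholtz free energy of \cite{BBM}. Up to a constant, $e$ is $\psi$ without the logarithm. Both functions are convex and nonnegative. For $h\in\{e,\psi\}$, the derivative $h'(\A)$ commutes with $\A$, and $\A h'(\A)-\Sb(\A)$ is a multiple of $\I$. Hence, if $\Div\ve=0$,
\begin{equation}\label{cancel}
\begin{split}
h'(\A)\cdot\F(\A,\nn\ve)&=2a\Sb(\A)\cdot\nn\ve-h'(\A)\cdot\Pb(\A),\\
\A^{-1}\cdot\F(\A,\nn\ve)&=-\A^{-1}\cdot\Pb(\A).
\end{split}
\end{equation}
So the stress power cancels when \eqref{vv} is multiplied by $\ve$ and \eqref{BB} by $\mu h'(\B)$. By diagonalizing $\A$ one also checks that
\begin{equation}\label{alg}
\begin{gathered}
\psi'(\A)\cdot\Pb(\A)\ge0,\qquad e'(\A)\cdot\Pb(\A)\ge c\delta_2|\A|^2-C,\\
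\A^{-1}\cdot\Pb(\A)\le Ce(\A),\qquad 1+|\A|+|\Sb(\A)|\le Ce(\A).
\end{gathered}
\end{equation}

\subsection{The concept of solution}
If $\gamma=\delta_2=0$, the energy bounds $\B$ only in $L^\infty(0,T;L^1)$. We shall show that the diffusion improves this to
\begin{equation}\label{gain}
(1+|\B|)^{-\frac23}\nn\B\in L^2(Q),\qquad\B\in L^{\frac43}(Q)\cap L^2(0,T;L^{\frac65}(\Omega)).
\end{equation}
This is enough for \eqref{vv}, but it does not make the product of $\B$ and $\nn\ve$ in \eqref{BB} integrable. We therefore follow the idea of renormalization, due to DiPerna and Lions \cite{DL}, in a form similar to that used for parabolic systems by Fischer \cite{Fi}. Multiplying \eqref{BB} by $G'(\B)$, where $G$ is a scalar function, gives
\begin{equation}\label{formal}
(\pp_t+\ve\cdot\nn-\la\Delta)G(\B)+\la G''(\B)[\nn\B]=G'(\B)\cdot\F(\B,\nn\ve),
\end{equation}
where $G''(\B)[\nn\B]:=\sum_iG''(\B)(\pp_i\B,\pp_i\B)$. We call $G\in C^2(\Sym)$ \emph{admissible} if
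\begin{equation}\label{adm}
|G^{(j)}(\A)|\le C(1+|\A|)^{\frac23-j}\qquad\text{for }\A\in\PD,\ j=0,1,2.
\end{equation}
For such $G$, all terms in the weak form of \eqref{formal} are integrable as soon as \eqref{gain} holds and $\ve,\nn\ve,\delta_2\B\in L^2(Q)$.

\subsection{Notation}
The norms of $L^q(\Omega)$ and $W^{1,q}(\Omega)$ are $\norm\cdot_q$ and $\norm\cdot_{1,q}$, and $(\cdot,\cdot)$ is the inner product of $L^2(\Omega)$. We abbreviate $L^s(0,T;X)$ to $L^sX$. The space $\V q$ consists of the solenoidal fields in $W^{1,q}(\Omega)$ that are tangent to $\pp\Omega$, and $L^2_{\n,\Div}$ is the closure of $\V2$ in $L^2(\Omega)$. In a $C^2$ domain, $\V6$ is dense in $\V2$. We write
$$\vis\ue\fit:=2\nu(\D\ue,\D\fit)+\sigma\int_{\pp\Omega}\ue\cdot\fit,$$
so that $\vis\ue\ue\ge c\norm\ue_{1,2}^2$ by Korn's inequality.

We put $Q^*:=(0,T)\times\overline\Omega$. Hausdorff measures $\mathcal H^s$ and dimensions in $Q^*$ refer to the parabolic metric $\ell((t,x),(t',x')):=\max\{|t-t'|^{1/2},|x-x'|\}$. For $z=(t_0,x_0)\in Q^*$ let
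$$\Omega_r:=\{x\in\Omega:|x-x_0|<r\},\qquad I_r:=(t_0-r^2,t_0+r^2),\qquad Q_r(z):=I_r\times\Omega_r.$$
Only radii with $\overline{I_r}\subset(0,T)$ are considered.

Finally, we fix a basis $\M_1,\dots,\M_6$ of $\Sym$ with $\M_j\in\PD$ and $\sum_j\M_j=\I$. Such a basis is obtained by small traceless perturbations of $\frac16\I$. On $\PD$, each function $1+\M_j\cdot\A$ is comparable to $1+|\A|$.

\section{The definition of a renormalized solution and its existence}\label{secmain}

We assume throughout that $\Omega$ is a bounded domain of class $C^2$ and that
\begin{equation}\label{data}
\fe\in L^2(Q),\quad\ve_0\in L^2_{\n,\Div},\quad\B_0:\Omega\to\PD,\quad e(\B_0),\,\ln\det\B_0\in L^1(\Omega).
\end{equation}
For $\gamma=0$, the condition on $e(\B_0)$ just means $\B_0\in L^1(\Omega)$.

\begin{definition*}
A couple $(\ve,\B):Q\to\R^3\times\PD$ is a \emph{renormalized solution} to \eqref{divv}--\eqref{ic0} if it has the following properties. First,
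\begin{gather*}
\ve\in\mathcal C_{\rm weak}([0,T];L^2)\cap L^2\V2,\qquad\pp_t\ve\in L^2(\V6)^*,\\
e(\B)\in L^\infty L^1\cap L^2L^{\frac65},\quad\ln\det\B\in L^\infty L^1,\quad\B\in L^1W^{1,1},\quad\delta_2\B\in L^2(Q),
\end{gather*}
and \eqref{gain} holds. Second, for almost all $t$ and all $\fit\in\V6$,
\begin{equation}\label{eqv}
\langle\pp_t\ve,\fit\rangle+\vis\ve\fit+(2a\mu\Sb(\B)-\ve\otimes\ve,\nn\fit)=(\fe,\fit).
\end{equation}
Third, for every admissible $G$ and every Lipschitz $\phi$ with compact support in $Q^*$,
\begin{equation}\label{eqB}
\begin{split}
&\int_Q\big(-G(\B)(\pp_t\phi+\ve\cdot\nn\phi)+\la\nn G(\B)\cdot\nn\phi\big)\\
&\qquad=\int_Q\big(G'(\B)\cdot\F(\B,\nn\ve)-\la G''(\B)[\nn\B]\big)\phi.
\end{split}
\end{equation}
Fourth,
\begin{equation}\label{ic}
\esslim_{t\to0_+}\big(\norm{\ve(t)-\ve_0}_2+\norm{\B(t)-\B_0}_1\big)=0.
\end{equation}
The solution \emph{satisfies the energy inequalities} if, for $h\in\{e,\psi\}$ and almost all $t$,
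\begin{equation}\label{EN}
\begin{split}
&\ii\Big(\frac{|\ve(t)|^2}2+\mu h(\B(t))\Big)+\int_0^t\vis\ve\ve+\mu\int_0^t\!\!\ii\big(\la h''(\B)[\nn\B]+h'(\B)\cdot\Pb(\B)\big)\\
&\qquad\le\ii\Big(\frac{|\ve_0|^2}2+\mu h(\B_0)\Big)+\int_0^t(\fe,\ve).
\end{split}
\end{equation}
\end{definition*}

The function $\phi$ need not vanish on $\Sigma$, so \eqref{eqB} contains the Neumann condition. For linear $G$, \eqref{eqB} is the ordinary weak formulation of \eqref{BB}. For $h=\psi$, \eqref{EN} is the energy inequality of \cite{BBM}.

\begin{theorem*}
Let $T>0$, $\gamma\in[0,1]$, $\nu,\mu,\la,\sigma>0$, $\delta_1,\delta_2\ge0$ and $a\in\R$. Let $\Omega\subset\R^3$ be a bounded $C^2$ domain and let \eqref{data} hold. Then \eqref{divv}--\eqref{ic0} has a renormalized solution $(\ve,\B)$ satisfying the energy inequalities. Moreover:
\begin{itemize}
\item[(i)] There is a relatively closed set $\cS\subset Q^*$ of parabolic Hausdorff dimension at most one such that $\B$ is bounded, and $\nn\B$ is square integrable, on every compact subset of $Q^*\setminus\cS$. If the support of $\phi$ avoids $\cS$, then \eqref{eqB} holds for all $G\in C^2(\Sym)$, in particular for linear $G$.
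\item[(ii)] If $\gamma>0$, then $(\ve,\B)$ is an ordinary weak solution: $\B\in L^\infty L^2\cap L^2W^{1,2}$, the identity \eqref{eqB} holds for linear $G$ and all $\phi$, and $\B_0$ is attained in $L^2(\Omega)$.
\item[(iii)] Let $\gamma=0$. If there is a renormalized solution on $(0,T')$, $T'\le T$, that is Lipschitz continuous in $[0,T']\times\overline\Omega$, then every renormalized solution with the same data that satisfies the energy inequalities coincides with it on $(0,T')$.
\end{itemize}
\end{theorem*}

We now describe the difficulties of the case $\gamma=0$ and how they are resolved. The first is that a stress bounded only in $L^\infty L^1$ may concentrate. We view $b=1+\tr\B$ as a positive supersolution of a parabolic equation with a potential in $L^2(Q)$ and test by a negative power of $b$, as in Moser's work \cite{Mo}. With the power $b^{-1/3}$ the estimate closes without any smallness, and \eqref{gain} follows.

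The second difficulty is more serious. The term $G''(\B)[\nn\B]$ is quadratic in the gradient, and the right-hand side of \eqref{BB} is not known to be bounded in $L^1(Q)$. A limit of approximations could therefore satisfy \eqref{eqB} only up to an unknown measure. Here we use that $L^2L^{6/5}$ is exactly the dual of $L^2L^6$, the space of the velocity. Thus the energy flux $\B\ve$ is integrable, although the stress power may not be. This permits a local analysis in the spirit of Caffarelli, Kohn and Nirenberg \cite{CKN}, which we carry out up to the boundary and uniformly along the approximating sequence. The size of the exceptional set is read off from the limit of the dissipation, as in Wu's treatment of the four-dimensional Navier--Stokes equations \cite{Wu}. That set is too small to carry a defect in \eqref{eqB}.

A third difficulty is that the kinetic and elastic energies diffuse at different rates $\nu$ and $\la$, so the backward heat kernel of \cite{CKN} cannot serve for both. We replace it by a common supersolution of the two heat operators. This is a supersolution of Barenblatt's equation of elasto-plastic filtration, and its existence is suggested by the anomalous self-similar solutions studied in \cite{KPV}. We give a direct construction. Finally, the proof of (iii) uses square roots to turn the elastic energy into a squared Hilbert norm. This viewpoint appears, with the matrix square root, in \cite{BTRD}. We use six scalar square roots instead, which makes the diffusion easy to handle.

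The closest earlier result is \cite{BBM}, which covers $0<\gamma<1$. Its heat-conducting counterpart \cite{BBM2} relies on superlinear growth of the relaxation term. The diffusive Oldroyd-B model itself is well understood in two dimensions, see \cite{BB,CK} and, for creeping flows, \cite{WZZ}. In three dimensions, Barrett and S\"uli \cite{BS} and D\c ebiec and S\"uli \cite{DS} construct generalized solutions of the underlying kinetic model, with a defect measure in the momentum equation. In \cite{DS} the stretching term is singled out as the main obstacle to an existence theory for the macroscopic system. Without stress diffusion, weak solutions are known for the corotational model \cite{LM} and for the Giesekus model \cite{Ma,BLM,BLW}, and in both cases the stress is square integrable. Energy-variational solutions of the model of \cite{BBM} with $\la=0$, $0<\gamma<1$ and $\delta_2>0$ are obtained in \cite{ALR}. We know of no earlier large-data result without defect measures for the three-dimensional system with $\gamma=\delta_2=0$ and $a\ne0$. Nor do we know of a result like (i) for the model of \cite{BBM}.

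\begin{remark*}
We add three comments on the scope of the Theorem.
\begin{itemize}
\item[(a)] The projection of $\cS$ to the time axis is closed in $(0,T)$ and has Hausdorff dimension at most $\frac12$. Hence, on an open set of times of full measure, \eqref{BB} holds in the ordinary weak sense in all of $\Omega$.
\item[(b)] For $\gamma=0$ we do not prove that \eqref{eqB} holds for linear $G$ across $\cS$. If also $\delta_2=0$, we do not know whether $\F(\B,\nn\ve)$ is integrable near $\cS$.
\item[(c)] In \cite{BBM} the domain is only Lipschitz and $\fe\in L^2(\V2)^*$. Our stronger assumptions serve the local analysis of Sections~\ref{seclocal}--\ref{secsing}, which is not needed for assertion (ii).
\end{itemize}
\end{remark*}

\section{Proof of the Theorem}

We first solve a truncated problem with a parameter $k$, derive global estimates and let $k\to\infty$ in the momentum equation. We then prove a decay estimate for the local energy, which yields the set $\cS$ and the equation for $\B$. The initial conditions and uniqueness are treated last. The constants $c,C>0$ may depend on $\Omega$, $T$, the parameters and the data, but never on $k$.

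\subsection{Approximation}
For integers $k\ge2$ let $\mathcal K_k:=\{\A\in\Sym:k^{-1}\I\le\A\le k\I\}$. Choose a continuous $\rho_k:\Sym\to[0,1]$ that vanishes outside $\mathcal K_k$ and equals one if $\frac2k\I\le\A\le\frac k2\I$. Let $\B_0^k:=\B_0$ where $\B_0\in\mathcal K_k$, and $\B_0^k:=\I$ elsewhere. By dominated convergence, $\B_0^k$, $e(\B_0^k)$ and $\ln\det\B_0^k$ converge in $L^1(\Omega)$ to the corresponding quantities for $\B_0$. Write
$$\Hb_k:=2a\mu\rho_k(\B_k)\Sb(\B_k)-\frac{\ve_k\otimes\ve_k}{1+|\ve_k|^2/k},\qquad\F_k:=\rho_k(\B_k)\F(\B_k,\nn\ve_k).$$
We look for $\ve_k\in L^2\V2$ and a symmetric $\B_k\in L^2W^{1,2}$, with time derivatives in the duals of these spaces and with initial values $\ve_0$ and $\B_0^k$, such that
\begin{align}
\langle\pp_t\ve_k,\fit\rangle+\vis{\ve_k}\fit+(\Hb_k,\nn\fit)&=(\fe,\fit),\label{apv}\\
\langle\pp_t\B_k,\A\rangle-(\B_k,(\ve_k\cdot\nn)\A)+\la(\nn\B_k,\nn\A)&=(\F_k,\A)\label{apB}
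\end{align}
for almost all $t$, all $\fit\in\V2$ and all symmetric $\A\in W^{1,2}(\Omega)$.

The eigenvalue cut-off and the following two-step Galerkin scheme are adapted from \cite{BBM}. Take bases of the two test spaces that are orthogonal in both $L^2$ and $W^{1,2}$. We have $|\Hb_k|\le C(k)$ and $|\F_k|\le C(k)(1+|\nn\ve_k|)$. Testing by the unknowns therefore bounds the Galerkin solutions in $L^\infty L^2\cap L^2W^{1,2}$, independently of both dimensions.

First let the dimension for $\B$ tend to infinity. The velocity stays in a finite-dimensional space and is bounded in $L^\infty L^6$. So $\pp_t\B$ is bounded in $L^2(W^{1,2})^*$, and the Aubin--Lions lemma gives \eqref{apB}. For a unit vector $\z$, test \eqref{apB} by
$$\min\{0,\B\z\cdot\z-k^{-1}\}\,\z\otimes\z\qquad\text{and by}\qquad\max\{0,\B\z\cdot\z-k\}\,\z\otimes\z.$$
Both functions vanish initially and wherever $\rho_k(\B)\neq0$, and the convective term gives no contribution. Hence both vanish identically, that is, $\B\in\mathcal K_k$ almost everywhere.

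Consequently, $\pp_t\B$ and $\pp_t\ve$ are bounded in $L^2(W^{1,2})^*$ and $L^2(\V2)^*$ independently of the dimension for $\ve$. Since $\F_k$ is affine in the velocity gradient, with bounded continuous coefficients, a second use of the Aubin--Lions lemma gives a solution of \eqref{apv}--\eqref{apB} with $\B_k\in\mathcal K_k$ almost everywhere.

If $G$ is of class $C^2$ near $\mathcal K_k$ and $\phi$ is Lipschitz, we may test \eqref{apB} by $\phi G'(\B_k)$. The usual chain rule gives
\begin{equation}\label{chain}
\begin{split}
\ddt\ii G(\B_k)\phi&=\ii\big(G(\B_k)(\pp_t\phi+\ve_k\cdot\nn\phi)-\la\nn G(\B_k)\cdot\nn\phi\big)\\
&\quad+\ii\big(G'(\B_k)\cdot\F_k-\la G''(\B_k)[\nn\B_k]\big)\phi.
\end{split}
\end{equation}

\subsection{Estimates independent of $k$}
\subsubsection{Energy estimates}
Take $G=\mu h$ with $h\in\{e,\psi\}$ and $\phi=1$ in \eqref{chain}, and add \eqref{apv} with $\fit=\ve_k$. By \eqref{cancel},
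\begin{equation}\label{ENk}
\begin{split}
&\ddt\ii\Big(\frac{|\ve_k|^2}2+\mu h(\B_k)\Big)+\vis{\ve_k}{\ve_k}\\
&\qquad+\mu\ii\big(\la h''(\B_k)[\nn\B_k]+\rho_k(\B_k)h'(\B_k)\cdot\Pb(\B_k)\big)=(\fe,\ve_k).
\end{split}
\end{equation}
Define the densities of energy and dissipation by
$$E_k:=\tfrac12|\ve_k|^2+\mu e(\B_k),\qquad d_k:=|\nn\ve_k|^2+\gamma|\nn\B_k|^2+\delta_2\rho_k(\B_k)|\B_k|^2.$$
We claim that
\begin{equation}\label{est1}
\norm{E_k}_{L^\infty L^1}+\norm{d_k}_{L^1(Q)}+\norm{\ln\det\B_k}_{L^\infty L^1}\le C.
\end{equation}
The first two bounds follow from \eqref{ENk} with $h=e$ and from \eqref{alg}. For the third, use \eqref{chain} with the convex function $G=-\ln\det$ and $\phi=1$. By \eqref{cancel} and \eqref{alg}, $-\ii\ln\det\B_k$ is bounded from above, and it remains to note that $\ln\det\A\le\tr\A$.

\subsubsection{An estimate for the cube root}
We state the estimate in a form that can also be used locally. Let $O:=(\Omega-x_0)/r$ with $x_0\in\overline\Omega$ and $0<r\le1$, and put $O_s:=O\cap\{|x|<s\}$. By scaling, the inequalities
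\begin{equation}\label{sob}
\norm u_{L^6(O)}\le C\norm u_{W^{1,2}(O)},\qquad\norm u_{L^1(\pp O)}\le C\norm u_{W^{1,1}(O)}
\end{equation}
hold with $C$ independent of $x_0$ and $r$. We consider two settings.
\begin{itemize}
\item \emph{Global:} $r=1$, $J=(0,T)$, $U=U'=O$ and $\zeta=1$.
\item \emph{Local:} $J=(-1,1)$, $U=O_1$, $U'=O_{1/2}$, and $\zeta$ is a fixed smooth function with values in $[0,1]$, supported in $\{|x|<1\}$ and equal to one for $|x|\le\frac12$.
\end{itemize}

Let $\ve\in L^2(J;W^{1,2}(O))$ be solenoidal and tangent to $\pp O$, and let $0\le V\in L^2(J\times O)$. Let $b\in L^2(J;W^{1,2}(O))$ lie between two positive constants and be a weak solution of
\begin{equation}\label{scal}
\pp_tb+\ve\cdot\nn b-\la\Delta b=g,\qquad|g|\le Vb,\qquad\n\cdot\nn b=0\ \text{ on }\pp O.
\end{equation}
Put $m:=\sup_J\int_Ub$ and $L:=1+\norm V_{L^2(J\times U)}+\norm\ve_{L^2(J\times U)}$. We claim that
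\begin{equation}\label{cube}
\begin{aligned}
\norm{\nn b^{\frac13}}_{L^2(J\times U')}&\le Cm^{\frac13}L,&\qquad\norm b_{L^2(J;L^{6/5}(U'))}&\le CmL,\\
\norm b_{L^{4/3}(J\times U')}&\le CmL^{\frac32},&\norm{\nn b}_{L^1(J\times U')}&\le CmL^2.
\end{aligned}
\end{equation}

Set $u:=b^{1/3}$, so that $\norm u_{L^3(U)}\le m^{1/3}$ at all times. Testing \eqref{scal} by $\zeta^2b^{-1/3}$ gives
$$3\la\int_O\zeta^2|\nn u|^2\le\frac32\ddt\int_O\zeta^2u^2+6\la\int_O\zeta u\nn u\cdot\nn\zeta+C\int_U(V+|\ve|)\,\zeta u^2.$$
By H\"older's inequality with the exponents $2,3,6$ and by \eqref{sob}, the last integral is at most
$$C\big(\norm V_{L^2(U)}+\norm\ve_{L^2(U)}\big)\,m^{\frac13}\big(\norm{\zeta\nn u}_{L^2(O)}+m^{\frac13}\big).$$
We apply Young's inequality, integrate over $J$ and use $\int_Uu^2\le Cm^{2/3}$. This yields
$$\int_J\big(\norm{\zeta\nn u}_{L^2(O)}^2+\norm{\zeta u}_{L^6(O)}^2\big)\le Cm^{\frac23}L^2.$$
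Now \eqref{cube} follows, because on $U'$ we have
\begin{gather*}
\norm b_{L^{6/5}}\le\norm u_{L^3}^2\norm u_{L^6},\qquad\norm b_{L^{4/3}}^{4/3}\le\norm u_{L^3}^2\norm u_{L^6}^2,\\
\norm{\nn b}_{L^1}\le3\norm u_{L^3}\norm u_{L^6}\norm{\nn u}_{L^2}.
\end{gather*}

The quadratic parts of the energy are simpler. From $\norm{w^2}_{L^{6/5}}\le\norm w_{L^2}\norm w_{L^3}$ and \eqref{sob} applied to $\zeta w$, we get
\begin{equation}\label{quad}
\norm{w^2}_{L^2(J;L^{6/5}(U'))}+\norm{\nn(w^2)}_{L^1(J\times U')}\le C\Big(\sup_J\int_Uw^2+\int_{J\times U}|\nn w|^2\Big).
\end{equation}
We shall use this for $w=|\ve_k|$ and, if $\gamma>0$, for $w=e(\B_k)^{1/2}$. In both cases $w^2\le CE_k$ and $|\nn w|^2\le Cd_k$.

\subsubsection{Higher integrability of the stress}
For $\M\in\{\I,\M_1,\dots,\M_6\}$, the function $b=1+\M\cdot\B_k$ solves \eqref{scal} in $Q$ with $\ve=\ve_k$ and
\begin{equation}\label{Vk}
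V=V_k:=C\big(1+d_k^{1/2}\big).
\end{equation}
The global versions of \eqref{cube} and \eqref{quad}, together with \eqref{est1}, give
\begin{equation}\label{est2}
\begin{split}
&\norm{(1+|\B_k|)^{-\frac23}\nn\B_k}_{L^2(Q)}+\norm{\nn\B_k}_{L^1(Q)}\\
&\qquad+\norm{\B_k}_{L^{4/3}(Q)}+\norm{E_k}_{L^2L^{6/5}}\le C.
\end{split}
\end{equation}
Since $|\Hb_k|\le CE_k$, both $\norm{\Hb_k}_{L^2L^{6/5}}$ and $\norm{\pp_t\ve_k}_{L^2(\V6)^*}$ are bounded as well.

\subsection{Limit $k\to\infty$}\label{seclimit}
The functions $u_{j,k}:=(1+\M_j\cdot\B_k)^{1/3}$ are bounded in $L^2W^{1,2}\cap L^4(Q)$. By \eqref{chain}, \eqref{est1} and \eqref{est2}, their time derivatives are bounded in $L^1(W^{3,2})^*$. The Aubin--Lions lemma, in the version \cite[Corollary~4]{Si} that allows time derivatives in $L^1$, shows that $u_{j,k}$ and $\ve_k$ are relatively compact in $L^2(Q)$. We pass to a subsequence, fixed from now on, such that
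\begin{align*}
\ve_k&\to\ve&&\text{weakly in }L^2\V2,\text{ strongly in }L^2(Q)\text{ and a.e.},\\
\B_k&\to\B&&\text{strongly in }L^1(Q)\text{ and a.e.},\\
u_{j,k}&\to(1+\M_j\cdot\B)^{\frac13}&&\text{weakly in }L^2W^{1,2},\\
d_k&\to\mathfrak d&&\text{weakly$^*$ as measures on }\overline Q.
\end{align*}
We may also assume that $(\ve_k(t),\B_k(t))\to(\ve(t),\B(t))$ in $L^2\times L^1$ for almost all $t$.

By Fatou's lemma and \eqref{est1}, $\ln\det\B\in L^\infty L^1$. Hence $\B\in\PD$ and $\rho_k(\B_k)\to1$ almost everywhere. The cube of a function in $L^2W^{1,2}\cap L^4(Q)$ belongs to $L^1W^{1,1}$. So $(\ve,\B)$ lies in all the spaces listed in the Definition, and $\ve(0)=\ve_0$. The sequence $\Hb_k$ is bounded in $L^2L^{6/5}$ and converges almost everywhere to $2a\mu\Sb(\B)-\ve\otimes\ve$. This proves \eqref{eqv}.

Next we integrate \eqref{ENk} over $(0,t)$. By Egorov's theorem, $Q$ is exhausted, up to a null set, by sets on which $\B_k\to\B$ uniformly and $\B$ stays in a compact subset of $\PD$. On each such set $\nn\B_k\to\nn\B$ weakly in $L^2$, because $\M_j\cdot\nn\B_k=3u_{j,k}^2\nn u_{j,k}$. As $h''\ge0$, the term containing $h''$ is lower semicontinuous. The other terms on the left are handled by weak lower semicontinuity and by Fatou's lemma, using \eqref{alg}. This proves \eqref{EN}.

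If $\gamma>0$, then $\B_k$ is bounded in $L^\infty L^2\cap L^2W^{1,2}$, and hence in $L^4L^3$. It follows that $\pp_t\B_k$ is bounded in $L^{4/3}(W^{1,2})^*$ and that $\B_k\to\B$ in $L^2(Q)$. We can then pass to the limit in \eqref{apB} directly, and we get $\B\in\mathcal C_{\rm weak}([0,T];L^2)$ with $\B(0)=\B_0$. This proves (ii), except for the strong attainment of $\B_0$, which is shown in Section~\ref{secic}.

\subsection{Local estimates}\label{seclocal}
\subsubsection{The pressure}
As is customary for slip conditions (see \cite{BMR}), we obtain the pressure from a Neumann problem. We use two facts about bounded $C^2$ domains. First, let $\mathcal Ng$ be the mean-zero solution of $\Delta\mathcal Ng=g-|\Omega|^{-1}\ii g$ with zero normal derivative. Then $\mathcal N:L^q\to W^{2,q}$ is bounded for $1<q<\infty$, see \cite[Section~2.4]{Gr}. Second, if $\ue\in\V2$ and $\fit\in W^{1,2}(\Omega)$ is tangent to $\pp\Omega$, then
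\begin{equation}\label{gris}
|((\nn\ue)^T,\nn\fit)|\le C\int_{\pp\Omega}|\ue||\fit|.
\end{equation}
Indeed, by the polarized form of \cite[Theorem~3.1.1.1]{Gr}, the inner product on the left equals, up to sign, the integral over $\pp\Omega$ of the second fundamental form evaluated at $(\ue,\fit)$.

Define an operator $\Pi$ and functions $\pi_k$, $q_k$ by
$$(\Pi\Hb,g):=(\Hb,\nn^2\mathcal Ng),\qquad\pi_k:=\Pi\Hb_k,\qquad(q_k,g):=\vis{\ve_k}{\nn\mathcal Ng}-(\fe,\nn\mathcal Ng).$$
The operator $\Pi$ is bounded in $L^{6/5}$ and in $L^2$. We use \eqref{gris}, the trace embeddings $W^{1,2}\hookrightarrow L^4(\pp\Omega)$ and $W^{1,6/5}\hookrightarrow L^{4/3}(\pp\Omega)$, and $W^{1,6/5}\hookrightarrow L^2(\Omega)$. They give $|(q_k,g)|\le C(\norm{\ve_k}_{1,2}+\norm\fe_2)\norm g_{6/5}$. Therefore
\begin{equation}\label{press}
\norm{\pi_k}_{L^2L^{6/5}}+\norm{q_k}_{L^2L^6}\le C.
\end{equation}
Every $\fit\in W^{1,2}(\Omega)$ tangent to $\pp\Omega$ is the sum of an element of $\V2$ and of $\nn\mathcal N\Div\fit$, and the latter is $L^2$-orthogonal to $\ve_k$. Hence \eqref{apv} extends to all such $\fit$ if we add $(\pi_k+q_k,\Div\fit)$ to its right-hand side.

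\subsubsection{The local energy inequality}
Let $\phi\ge0$ be smooth. Take $\fit=\phi\ve_k$ in the extended equation and add \eqref{chain} with $G=\mu e$. The terms containing $\phi\,\Sb(\B_k)\cdot\nn\ve_k$ cancel by \eqref{cancel}. By \eqref{gris},
$$\vis{\ve_k}{\phi\ve_k}\ge\nu\ii\phi|\nn\ve_k|^2+\frac\nu2\ii\nn|\ve_k|^2\cdot\nn\phi-C\int_{\pp\Omega}\phi|\ve_k|^2.$$
The convective term equals
$$\ii\Big(\frac{|\ve_k|^2}{1+|\ve_k|^2/k}-\frac k2\ln\Big(1+\frac{|\ve_k|^2}k\Big)\Big)\ve_k\cdot\nn\phi,$$
and the bracket is bounded in modulus by $|\ve_k|^2$. We integrate by parts in the two diffusive fluxes and use \eqref{alg}. The result is
\begin{equation}\label{LEI}
\begin{split}
\ddt\ii E_k\phi+c\ii d_k\phi&\le\ii\Big(\frac{|\ve_k|^2}2(\pp_t+\nu\Delta)\phi+\mu e(\B_k)(\pp_t+\la\Delta)\phi\Big)\\
&\quad+C\ii(E_k+|\pi_k|+|q_k|)|\ve_k||\nn\phi|\\
&\quad+C\int_{\pp\Omega}E_k(\phi+|\n\cdot\nn\phi|)+C\ii(1+|\fe||\ve_k|)\phi.
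\end{split}
\end{equation}

\subsubsection{A common supersolution of two heat operators}
For $s\ge0$ and $x\in\R^3$ put $\varrho:=(s+|x|^2)^{1/2}$. We construct $\alpha\in(0,1)$ and a function $\Theta(s,x)$, smooth for $\varrho>0$, such that
\begin{equation}\label{Theta}
\begin{gathered}
c\varrho^{-1-\alpha}\le\Theta\le C\varrho^{-1-\alpha},\qquad|\nn\Theta|\le C\varrho^{-2-\alpha},\\
(\pp_s-\kappa\Delta)\Theta\ge0\qquad\text{for }\kappa\in\{\nu,\la\}.
\end{gathered}
\end{equation}
Let $\kappa_0:=\frac12\min\{\nu,\la\}$ and $\Gamma(s,x):=s^{-3/2}\exp(-|x|^2/(4\kappa_0s))$, and set
$$Z_0(s,x):=\int_s^\infty\Gamma(s',x)\,\mathrm ds',\qquad Z_1(s,x):=s\varrho^{-3}.$$
Both functions are smooth for $\varrho>0$ and homogeneous of degree $-1$ under parabolic dilations. Also $Z_0>0$ and $Z_1\ge0$. Since $\pp_sZ_0=\kappa_0\Delta Z_0=-\Gamma$, we have
$$(\pp_s-\kappa\Delta)Z_0=(\kappa/\kappa_0-1)\Gamma\ge\Gamma,\qquad(\pp_s-\kappa\Delta)Z_1\big|_{s=0}=|x|^{-3}.$$
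Consider the compact set $\{\varrho=1\}$. There $(\pp_s-\kappa\Delta)Z_1$ is bounded, and it is at least $\frac12$ when $s\le s_0$, for some $s_0>0$. On the remaining part of this set, $\Gamma\ge c$. So for small $\eta>0$ the function $Z:=Z_0+\eta Z_1$ satisfies $(\pp_s-\kappa\Delta)Z\ge c\varrho^{-3}$ for both values of $\kappa$. By homogeneity, $|\nn Z|^2/Z\le C\varrho^{-3}$. As
$$(\pp_s-\kappa\Delta)Z^{1+\alpha}=(1+\alpha)Z^\alpha\Big((\pp_s-\kappa\Delta)Z-\kappa\alpha\frac{|\nn Z|^2}Z\Big),$$
the function $\Theta:=Z^{1+\alpha}$ satisfies \eqref{Theta} for small $\alpha>0$.

\subsubsection{Decay of the local energy}
For $z=(t_0,x_0)\in Q^*$ define the scale-invariant quantities
\begin{gather*}
\cE_k(z,r):=\frac1r\Big(\sup_{I_r}\int_{\Omega_r}E_k+\int_{Q_r(z)}d_k\Big),\qquad\cP_k(z,r):=r^{-\frac32}\norm{\pi_k}_{L^2(I_r;L^{6/5}(\Omega_r))},\\
\cW_k(z,r):=\frac1r\int_{Q_r(z)}d_k+\frac1{r^3}\int_{Q_r(z)}|\ve_k|^2.
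\end{gather*}
Note that $\cW_k\le4\cE_k$. We prove the following statement.

\smallskip
{\it There are $\theta\in(0,\frac1{16}]$, $\eps_0,r_0\in(0,1]$ and $C_0>0$, independent of $k$ and $z$, such that $\Psi_k(z,r):=\cE_k(z,r)+\theta^{5/2}\cP_k(z,r)+C_0r^{1/2}$ satisfies}
\begin{equation}\label{decay}
r\le r_0\ \text{ and }\ \cW_k(z,r)\le\eps_0\qquad\Longrightarrow\qquad\Psi_k(z,\theta r)\le\tfrac12\Psi_k(z,r).
\end{equation}

We omit $k$ and $z$, and write $\cE,\cP,\cW$ for the values at the radius $r$. Assume that $r\le1$, $\cW\le1$ and $\theta\le\frac1{16}$. Only constants denoted by $C_\theta$ may depend on $\theta$.

\smallskip
\emph{Step 1: rescaling.} Evaluate the functions
$$r\ve_k,\quad r^2E_k,\quad r^2e(\B_k),\quad r^2\Hb_k,\quad r^2\pi_k,\quad r^2q_k,\quad r^3\fe,\quad r^4d_k$$
at $(t_0+r^2t,x_0+rx)$. Until the end of the proof of \eqref{decay}, we denote the resulting functions on $(-1,1)\times O$ by $\ve,E,e,\Hb,\pi,q,\fe,d$. They satisfy \eqref{LEI} in $O$, with the last line replaced by
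$$C\int_{\pp O}E(r\phi+|\n\cdot\nn\phi|)+C\int_O(r^4+|\fe||\ve|)\phi.$$
By \eqref{data} and \eqref{press}, the norms of $\fe$ in $L^2L^2$ and of $q$ in $L^2L^6$ are now at most $Cr^{1/2}$. Moreover, with $J=(-1,1)$,
\begin{equation}\label{flux}
\begin{gathered}
\norm E_{L^2(J;L^{6/5}(O_{1/2}))}+\norm{\nn E}_{L^1(J\times O_{1/2})}\le C\cE,\\
\norm\ve_{L^2(J;L^6(O_{1/2}))}\le C\cW^{\frac12}.
\end{gathered}
\end{equation}
The second bound is \eqref{sob} for $\zeta\ve$. For the kinetic energy, and for $e$ when $\gamma>0$, the first bound is the local version of \eqref{quad}. When $\gamma=0$, apply the local version of \eqref{cube} to $b=e$. By \eqref{Vk} we can take $V=C(r^2+d^{1/2})$. Then $m\le C\cE$, and $L\le C$ because $\cW\le1$.

\smallskip
\emph{Step 2: the test function.} Fix a smooth $\chi(t,x)$ with values in $[0,1]$. Let it equal one if $|x|\le\frac1{16}$ and $t\ge-\frac1{16}$, and let it vanish if $|x|\ge\frac18$ or $t\le-\frac18$. For $t\le\theta^2$ put
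$$\phi_0(t,x):=\chi(t,x)\,\Theta(2\theta^2-t,x).$$
If the distance from $0$ to $\pp O$ is at least $\frac18$, let $\phi:=\phi_0$. Otherwise let $y\in\pp O$ be a point nearest to $0$, let $x\mapsto x^*$ be the reflection in the tangent plane at $y$, and put $\phi(t,x):=\phi_0(t,x)+\phi_0(t,x^*)$. In both cases $\phi$ vanishes for $|x|\ge\frac38$, and
\begin{equation}\label{phi}
\begin{gathered}
(\pp_t+\nu\Delta)\phi\le C,\qquad(\pp_t+\la\Delta)\phi\le C,\qquad\phi+|\nn\phi|+|\nn^2\phi|\le C_\theta,\\
\phi\ge c\theta^{-1-\alpha}\ \text{ in }(-\theta^2,\theta^2)\times O_\theta,\qquad|\n\cdot\nn\phi|\le C_\theta r\ \text{ on }\pp O.
\end{gathered}
\end{equation}
All bounds but the last follow from \eqref{Theta}, since the derivatives of $\chi$ vanish where $\varrho<\frac1{16}$. The last bound is trivial in the first case. In the second case, $\n(y)\cdot\nn\phi=0$ on the tangent plane, by symmetry. As $\pp\Omega$ is of class $C^2$, every $x\in\pp O$ with $|x|\le1$ lies within distance $Cr$ of that plane and satisfies $|\n(x)-\n(y)|\le Cr$. The bound follows.

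\smallskip
\emph{Step 3: the energy.} Insert $\phi$ into the rescaled inequality \eqref{LEI} and integrate from $-1$ to an arbitrary $t\le\theta^2$. We estimate the right-hand side by \eqref{flux} and \eqref{phi}.
\begin{itemize}
\item The first integral is at most $C\cE$.
\item The terms with $E|\ve|$ and $|\pi||\ve|$ are at most $C_\theta(\cE+\cP)\cW^{1/2}$.
\item The boundary integral is at most $C_\theta r\cE$. Here we apply the trace inequality in \eqref{sob} to the product of $E$ and a cut-off function.
\item The terms with $q$, $\fe$ and $r^4$ are at most $C_\theta r^{1/2}$.
\end{itemize}
The lower bound for $\phi$ now gives
\begin{equation}\label{decE}
\cE(\theta r)\le C\theta^\alpha\cE+C_\theta(\cW^{\frac12}+r)(\cE+\cP)+C_\theta r^{\frac12}.
\end{equation}

\emph{Step 4: the pressure.} The operator $\Pi$ commutes with the rescaling, so its norm in $L^{6/5}(O)$ does not depend on $r$. At a fixed time, write $\pi=\pi'+\pi''$ with $\pi':=\Pi(\Hb1_{O_{1/2}})$. Then $\norm{\pi'}_{L^{6/5}(O)}\le C\norm E_{L^{6/5}(O_{1/2})}$. We claim that
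$$\norm{\pi''}_{L^\infty(O_{1/4})}\le C\norm{\pi''}_{L^{6/5}(O_{1/2})}.$$
By density it suffices to consider $\pi''=\Pi\Hb''$, where $\Hb''$ is smooth and compactly supported in $O\cap\{|x|>\frac12\}$. Then $\pi''\in W^{1,2}(O)$ and $\int_O\nn\pi''\cdot\nn\xi=\int_O\Div\Hb''\cdot\nn\xi$ for all $\xi\in W^{1,2}(O)$. The right-hand side is zero if $\xi$ vanishes for $|x|\ge\frac12$. The claim is thus the local boundedness estimate for harmonic functions with zero Neumann data. Its proof by Moser's iteration uses only the Sobolev inequality in \eqref{sob}, so the constant is uniform. Since $|O_\theta|^{5/6}\le C\theta^{5/2}$, we conclude from \eqref{flux} that
\begin{equation}\label{decP}
\cP(\theta r)\le C\theta^{-\frac32}\cE+C\theta\cP.
\end{equation}

\emph{Step 5: choice of the constants.} For $\Phi:=\cE+\theta^{5/2}\cP$, the bounds \eqref{decE} and \eqref{decP} give
$$\Phi(\theta r)\le\big(C\theta^\alpha+C_\theta(\cW^{\frac12}+r)\big)\Phi(r)+C_\theta r^{\frac12}.$$
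Fix $\theta$ with $C\theta^\alpha\le\frac14$. Then fix $\eps_0$ and $r_0$ with $C_\theta(\eps_0^{1/2}+r_0)\le\frac14$, and put $C_0:=4C_\theta$. As $\theta^{1/2}\le\frac14$, we obtain \eqref{decay}.

\subsection{The singular set}\label{secsing}
We return to the original variables, and $(\ve,\B)$ is again the limit from Section~\ref{seclimit}. Let
$$\cS:=\Big\{z\in Q^*:\ \sup_k\norm{\B_k}_{L^\infty(Q_r(z))}=\infty\ \text{ for all small }r>0\Big\}.$$
This set is relatively closed in $Q^*$. We shall show that $z\notin\cS$ whenever
\begin{equation}\label{good}
\limsup_{r\to0_+}r^{-1-s}\,\mathfrak d\big(\overline{Q_r(z)}\big)<\infty\qquad\text{for some }s>0.
\end{equation}
The measure $\mathfrak d$ is finite. By Vitali's covering lemma, for each $s>0$ the upper limit in \eqref{good} is therefore infinite only on an $\mathcal H^{1+s}$-null set. It will follow that
\begin{equation}\label{dim}
\mathcal H^{1+s}(\cS)=0\qquad\text{for every }s>0.
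\end{equation}
Fix a point $z=(t_0,x_0)$ satisfying \eqref{good}.

\subsubsection{Smallness of $\cW_k$}
By weak lower semicontinuity, $\int_{Q_r(z)}|\nn\ve|^2\le Cr^{1+s}$ for small $r$. For small $r$ the set $\Omega_r$ is either a ball or uniformly bi-Lipschitz equivalent to a half-ball. So Poincar\'e's inequality holds in $\Omega_r$ with the constant $Cr$. Let $Y_r(t):=|\Omega_r|^{-1/2}\norm{\ve(t)}_{L^2(\Omega_r)}$. Comparing $\ve(t)$ with its mean over $\Omega_r$, we get
$$Y_{r/2}(t)\le Y_r(t)+Cr^{-\frac12}\norm{\nn\ve(t)}_{L^2(\Omega_r)}.$$
We iterate this from a small radius $R$ down to $r=2^{-j}R$ and take the norm in $L^2(I_r)$. This gives
$$\norm{Y_r}_{L^2(I_r)}\le CrR^{-\frac32}\norm\ve_{L^\infty L^2}+C\sum_{i\ge0}(2^{-i}R)^{\frac s2}.$$
Letting first $j\to\infty$ and then $R\to0$, we see that $r^{-3}\int_{Q_r(z)}|\ve|^2\to0$ as $r\to0$. Now $\ve_k\to\ve$ in $L^2(Q)$ and $\limsup_k\int_{Q_r(z)}d_k\le\mathfrak d(\overline{Q_r(z)})$. Hence there is $R_0\le r_0$ such that
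\begin{equation}\label{smallW}
\limsup_{k\to\infty}\cW_k(z,r)<\eps_0\qquad\text{for every }r\le R_0.
\end{equation}

\subsubsection{A Morrey estimate uniform in $k$}
By \eqref{est1} and \eqref{press}, $\sup_k\Psi_k(z,R_0)$ is finite. By \eqref{smallW}, we can apply \eqref{decay} any fixed number of times, provided $k$ is large. So there are $r_1>0$ and $k_1$ such that $\Psi_k(z,2r_1)\le\eps_0/12$ for all $k\ge k_1$. If $z'\in Q_{r_1}(z)$, then $Q_{r_1}(z')\subset Q_{2r_1}(z)$, and therefore
$$\Psi_k(z',r_1)\le3\Psi_k(z,2r_1)\le\eps_0/4.$$
Because $\cW_k\le4\Psi_k$, the hypothesis of \eqref{decay} now reproduces itself at every smaller scale. By induction, $\Psi_k(z',\theta^jr_1)\le2^{-j}\eps_0/4$ for all $j$. Define $\beta\in(0,1)$ by $\theta^{2\beta}=\frac12$. Then $\cW_k(z',r)\le Cr^{2\beta}$ for $r\le r_1$, and H\"older's inequality gives
\begin{equation}\label{morrey}
\int_{Q_r(z')}V_k\le Cr^{3+\beta},\qquad\int_{Q_r(z')}|\ve_k|\le Cr^{4+\beta}
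\end{equation}
for all $k\ge k_1$, $z'\in Q_{r_1}(z)$ and $r\le r_1$. The constants here and in the next step may depend on $z$.

\subsubsection{Local boundedness of $\B_k$}
We use the familiar perturbation argument for coefficients of Kato class. The Neumann heat kernel $\Gamma_\Omega(z',z'')$ of $\pp_t-\la\Delta$ in a bounded $C^2$ domain satisfies, for $z',z''\in Q$,
\begin{equation}\label{kernel}
0\le\Gamma_\Omega(z',z'')\le C\ell(z',z'')^{-3},\qquad|\nn_{x''}\Gamma_\Omega(z',z'')|\le C\ell(z',z'')^{-4}.
\end{equation}
The first bound is a consequence of the Gaussian estimate \cite[Theorem~3.2.9]{Da}. The second follows from the first and the gradient estimate up to the boundary for caloric functions with zero Neumann data \cite[Chapter~VI]{Li}, applied on a cylinder of radius $c\,\ell(z',z'')$.

Let $k\ge k_1$ and $b:=1+\tr\B_k$. This function solves \eqref{scal} with $|g|\le V_kb$. For $R\le r_1/2$ and $j\ge1$ put
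$$s_j:=(1-2^{-j})R,\qquad m_j:=\norm b_{L^\infty(Q_{s_j}(z))}.$$
Choose a smooth $\chi$ with values in $[0,1]$ that equals one where $\ell(\cdot,z)\le\frac12(s_j+s_{j+1})$ and vanishes where $\ell(\cdot,z)\ge s_{j+1}$, with $|\pp_t\chi|+|\nn\chi|^2\le C4^jR^{-2}$. Duhamel's formula gives, for almost all $z'$,
$$(\chi b)(z')=\int_Q\big(\Gamma_\Omega(z',\cdot)\,g_0+\nn\Gamma_\Omega(z',\cdot)\cdot\bs g_1\big),$$
where
$$g_0:=\chi g+b\,\pp_t\chi+(b\ve_k-\la\nn b)\cdot\nn\chi,\qquad\bs g_1:=\chi b\ve_k+\la b\nn\chi.$$

Let $z'\in Q_{s_j}(z)$. The derivatives of $\chi$ are supported at distance at least $2^{-j-2}R$ from $z'$. By \eqref{est1} and \eqref{est2}, the functions $b$, $\nn b$ and $b\ve_k$ are bounded in $L^1(Q)$. So the terms containing derivatives of $\chi$ contribute at most $C2^{5j}R^{-5}$. For the two other terms, we split $Q_{2R}(z')$ into dyadic shells and use \eqref{kernel} and \eqref{morrey}. They contribute at most $CR^\beta m_{j+1}$. Fixing $R$ with $CR^\beta\le2^{-6}$, we obtain
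$$m_j\le2^{-6}m_{j+1}+C2^{5j}R^{-5}.$$
For fixed $k$ the sequence $m_j$ is bounded, since $\B_k\in\mathcal K_k$. Iteration therefore yields $m_1\le CR^{-5}$, uniformly in $k\ge k_1$. The finitely many remaining $\B_k$ are bounded too. Hence $z\notin\cS$, and \eqref{dim} is proved.

\subsection{The equation for $\B$}
\subsubsection{Outside the singular set}
On a compact subset of $Q^*\setminus\cS$, the sequence $\B_k$ is uniformly bounded. By \eqref{est2}, $\nn\B_k$ is bounded there in $L^2$. On such a set, $\B_k\to\B$ strongly in every $L^q$ with $q<\infty$, while $\nn\B_k\to\nn\B$ and $\F_k\to\F(\B,\nn\ve)$ weakly in $L^2$. Passing to the limit in \eqref{apB}, we obtain \eqref{eqB} for linear $G$ and all $\phi$ supported in $Q^*\setminus\cS$.

In particular, for a smooth $\chi$ with compact support in $Q^*\setminus\cS$, we have
$$\chi\B\in L^\infty(Q)\cap L^2W^{1,2},\qquad\pp_t(\chi\B)\in L^2(W^{1,2})^*.$$
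Take $\chi=1$ near the support of $\phi$. Then we may test by $\phi G'(\B)$ and apply the chain rule to $\chi\B$. This gives \eqref{eqB} for all $G\in C^2(\Sym)$ and proves (i).

\subsubsection{Across the singular set}
Now let $\phi$ be any Lipschitz function with compact support in $Q^*$, and assume first that $G$ has compact support. By \eqref{gain},
\begin{equation}\label{classes}
\begin{gathered}
G(\B)\in L^\infty(Q),\qquad G(\B)\ve-\la\nn G(\B)\in L^2(Q),\\
G'(\B)\cdot\F(\B,\nn\ve)-\la G''(\B)[\nn\B]\in L^1(Q).
\end{gathered}
\end{equation}
The set $\cS\cap\operatorname{supp}\phi$ is compact, and it is $\mathcal H^3$-null by \eqref{dim}. Given $\eps\in(0,1)$, cover it by finitely many open parabolic balls with radii $r_i$ such that $\sum_ir_i^3<\eps$. Let $\eta_i$ be a Lipschitz function with values in $[0,1]$ that vanishes on the $i$-th ball, equals one outside the doubled ball, and satisfies $|\pp_t\eta_i|+|\nn\eta_i|^2\le Cr_i^{-2}$. A ball of radius $r$ has volume $Cr^5$, so $\eta:=\min_i\eta_i$ satisfies
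$$\int_Q\big(|\pp_t\eta|+|\nn\eta|^2\big)+|\{\eta\ne1\}|\le C\eps.$$
The support of $\phi\eta$ avoids $\cS$, so \eqref{eqB} holds for $\phi\eta$. Letting $\eps\to0_+$ and using \eqref{classes}, we obtain \eqref{eqB} for $\phi$.

Finally, let $G$ be admissible, and let $\xi\in C_c^\infty(\Sym)$ equal one near the origin. The functions $G(\A)\xi(\A/N)$ satisfy \eqref{adm} uniformly in $N\ge1$. The corresponding integrands in \eqref{eqB} are dominated by a multiple of
$$(1+|\B|)^{\frac23}\big(1+|\ve|+|\nn\ve|+\delta_2|\B|\big)+|\nn\B|+(1+|\B|)^{-\frac43}|\nn\B|^2,$$
which is integrable. Letting $N\to\infty$ proves \eqref{eqB} in full.

\subsection{Attainment of initial conditions}\label{secic}
All limits as $t\to0_+$ below are taken outside a null set of times. From \eqref{EN} with $h=e$ and from \eqref{alg},
\begin{equation}\label{upper}
\limsup_{t\to0_+}\ii\big(\tfrac12|\ve(t)|^2+\mu e(\B(t))\big)\le\ii\big(\tfrac12|\ve_0|^2+\mu e(\B_0)\big).
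\end{equation}
We know that $\ve(t)\to\ve_0$ weakly in $L^2$. If $\gamma>0$, then also $\B(t)\to\B_0$ weakly in $L^2$, and \eqref{upper} makes both convergences strong.

Let $\gamma=0$. Define $\we=(w_1,\dots,w_6)$ by
$$w_j(\A):=(1+\M_j\cdot\A)^{\frac12}.$$
After a modification away from the closure of $\PD$, these functions are admissible. For $\A,\tilde\A\in\PD$ they satisfy
\begin{equation}\label{roots}
\begin{gathered}
|\we(\A)|^2=5+e(\A),\qquad w_j''(\B)[\nn\B]=-\frac{|\nn w_j(\B)|^2}{w_j(\B)},\\
|\A-\tilde\A|\le C|\we(\A)-\we(\tilde\A)|\,|\we(\A)+\we(\tilde\A)|.
\end{gathered}
\end{equation}
Use \eqref{chain} with $G=w_j$ and a Lipschitz function $\phi=\phi(x)\ge0$, and drop the nonnegative term containing $w_j''$. By \eqref{est1} and \eqref{est2}, the functions $w_j(\B_k)\ve_k$, $\nn w_j(\B_k)$ and $w_j'(\B_k)\cdot\F_k$ are bounded in $L^2L^1$. For the last one, note that $|w_j'(\B_k)\cdot\F_k|\le V_kw_j(\B_k)$. Letting $k\to\infty$, we get
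$$\big(w_j(\B(t))-w_j(\B_0),\phi\big)\ge-C(\phi)\,t^{\frac12}.$$
Since $w_j(\B)\in L^\infty L^2$, the lower limit of the left-hand side as $t\to0_+$ is nonnegative for every nonnegative $\phi\in L^2(\Omega)$. We take $\phi=w_j(\B_0)$, expand the squares and use \eqref{upper}. This gives
$$\tfrac12\norm{\ve(t)-\ve_0}_2^2+\mu\norm{\we(\B(t))-\we(\B_0)}_2^2\to0.$$
By \eqref{roots}, this implies \eqref{ic}. The existence statement and assertions (i) and (ii) are proved.

\subsection{Weak--strong uniqueness}
Let $\gamma=0$. Define matrices $\K_j(\A)$ and a vector $\ye(\A)\in\R^6$ by
$$w_j'(\A)\cdot\F(\A,\nn\ve)=\K_j(\A)\cdot\nn\ve-y_j(\A),\qquad y_j(\A):=w_j'(\A)\cdot\Pb(\A).$$
Since $\sum_j\M_j=\I$, we have
\begin{gather*}
\sum_jw_j\K_j=a\A,\qquad2\we\cdot\ye=e'\cdot\Pb\ge c\delta_2|\we|^4-C,\\
|\K_j|\le C|\we|,\qquad|\ye|\le C(|\we|+\delta_2|\we|^3).
\end{gather*}

Let $(\ve,\B)$ be any renormalized solution satisfying \eqref{EN}, and let $(\tilde\ve,\tilde\B)$ be the Lipschitz solution. From now on $\we,\K_j,\ye$ are evaluated at $\B$, and a tilde means evaluation at $\tilde\B$. With $C$ depending on the Lipschitz solution,
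\begin{equation}\label{lip}
|\K_j-\tilde\K_j|\le C|\we-\tilde\we|,\qquad-(\we-\tilde\we)\cdot(\ye-\tilde\ye)\le C|\we-\tilde\we|^2.
\end{equation}
Where $|\we|\le2\sup|\tilde\we|$, this follows from local Lipschitz continuity and \eqref{roots}. Elsewhere $|\we-\tilde\we|\ge\frac12|\we|\ge1$, and \eqref{lip} follows from the growth bounds above, because the term $c\delta_2|\we|^4$ absorbs $C\delta_2|\we|^3$.

The functions $\tilde\ve$ and $\tilde w_j$, multiplied by a cut-off in time, are valid test functions in \eqref{eqv} and in \eqref{eqB} with $G=w_j$. By density, the equations for $\tilde\ve$ and $\tilde w_j$ can be tested by any element of $\V2$ and of $W^{1,1}(\Omega)$, respectively. Testing them by $\tilde\ve$ and $\tilde w_j$ shows that $(\tilde\ve,\tilde\B)$ satisfies \eqref{EN} for $h=e$. With $\ue:=\ve-\tilde\ve$, testing each solution by the other gives, in the sense of distributions in time,
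\begin{align*}
\ddt(\ve,\tilde\ve)&=-2\vis\ve{\tilde\ve}+(\fe,\ve+\tilde\ve)+((\ue\cdot\nn)\tilde\ve,\ue)\\
&\quad-2\mu\sum_j\ii\big(w_j\K_j\cdot\nn\tilde\ve+\tilde w_j\tilde\K_j\cdot\nn\ve\big),\\
\ddt(w_j,\tilde w_j)&=\ii(w_j-\tilde w_j)\,\ue\cdot\nn\tilde w_j+\la\ii w_j\tilde w_j\Big|\frac{\nn w_j}{w_j}-\frac{\nn\tilde w_j}{\tilde w_j}\Big|^2\\
&\quad+\ii\big(\tilde w_j(\K_j\cdot\nn\ve-y_j)+w_j(\tilde\K_j\cdot\nn\tilde\ve-\tilde y_j)\big).
\end{align*}
By \eqref{ic}, both identities can be integrated from $t=0$.

Let $\mathcal R:=\frac12\norm\ue_2^2+\mu\norm{\we-\tilde\we}_2^2$. Add the two energy inequalities, subtract the first identity, and subtract $2\mu$ times the sum over $j$ of the second. The term with $\la$ has the favourable sign and can be dropped. For almost all $t<T'$ we obtain
\begin{align*}
\mathcal R(t)+\int_0^t\vis\ue\ue&\le-\int_0^t((\ue\cdot\nn)\tilde\ve,\ue)-2\mu\int_0^t\big(\we-\tilde\we,(\ue\cdot\nn)\tilde\we+\ye-\tilde\ye\big)\\
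&\quad+2\mu\sum_j\int_0^t\big(\K_j-\tilde\K_j,(w_j-\tilde w_j)\nn\tilde\ve-\tilde w_j\nn\ue\big).
\end{align*}
By \eqref{lip} and the inequalities of Young and Korn, the right-hand side is at most $\int_0^t\big(C\mathcal R+\frac12\vis\ue\ue\big)$. Gronwall's lemma gives $\mathcal R=0$, and so $(\ve,\B)=(\tilde\ve,\tilde\B)$ on $(0,T')$. This proves (iii) and completes the proof of the Theorem.

\end{document}
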